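\documentclass{amsproc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\ez}{\mathbf{e}_3}
\newcommand{\sh}{\mathsf{h}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\Hr}{H^{\mathrm{ren}}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\Ran}{\operatorname{Ran}}

\begin{document}

\title[The Infrared Problem at Arbitrary Coupling]{The Infrared Problem for the Dressed Electron in a Magnetic Field at Arbitrary Coupling}
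\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the fiber Hamiltonians $H(P)$ of a non-relativistic electron coupled to the quantized radiation field, in a classical magnetic field parallel to the $x_3$-axis. The coupling constant is arbitrary and nothing is assumed on multiplicities. Let $E(P)$ be the bottom of the spectrum. At every momentum where the electron is bound transversally and $E'(P)$ exists and is subluminal, we prove that the infrared renormalized Hamiltonian has a ground state, and that $H(P)$ has one if and only if $E'(P)=0$. Renormalized ground states also exist at the corners of $E$, apart from a locally finite set, which is empty below a threshold for the coupling that does not depend on the cutoff or on the external fields. The same holds for the free electron at nonzero momentum, where existence at arbitrary coupling was known only almost everywhere. At weak coupling, and for a simple electronic ground state, $E$ is $\mathrm{C}^2$ and strictly convex, so that $H(P)$ has a ground state only for $P=0$. \textbf{MSC}: 81V10; 81Q10; 81Q15
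\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with a non-relativistic electron which moves in a classical magnetic field parallel to the $x_3$-axis and in an electrostatic potential, both independent of $x_3$. The electron is minimally coupled to the radiation field, with an ultraviolet cutoff but no infrared regularization. The third component $P$ of the total momentum is conserved. We ask whether the bottom $E(P)$ of the spectrum of the fiber Hamiltonian $H(P)$ is an eigenvalue, in the Fock representation or in a coherent one.

The model comes from \cite{AGG}. Amour, Faupin, Gr\'ebert and Guillot \cite{AFGG} proved that $H(P)$ has a ground state if and only if $E'(P)=0$, and that a renormalized Hamiltonian has one in all cases. They assume that the coupling constant $g$ is small, that $P$ is small, and that the electronic ground state is simple. Our aim is to remove these three restrictions.

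More is known for the free electron. At small coupling, the non-Fock ground states and the $\mathrm{C}^2$ regularity of $E$ are treated in \cite{Chen,CF,CFP,FP}, following work on the Nelson model \cite{Fr,Pizzo}; see \cite{KM} for a semi-relativistic electron. At arbitrary coupling, Hasler and Herbst \cite{HH} showed that there is no Fock ground state where $\nabla E$ exists and is nonzero.

The strongest existence results we know of are due to Hasler and Siebert. Under the inequality $E\ge E(0)$, which is a theorem without spin and a hypothesis with spin, they obtain a ground state at zero momentum \cite{HS1}, and a renormalized ground state for \emph{almost every} momentum of modulus less than one \cite{HS2}. The Nelson model is treated similarly in \cite{HHS}. The exceptional null set arises because a bound on second derivatives of the energy is needed, and convexity provides it only almost everywhere.

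We shall need no second derivative, and not even a first one: it is enough that the jump of $E'$ at $P$, multiplied by $|g|+g^2$, be small. This leaves a locally finite set of exceptions. We also prove the two statements conjectured in \cite{AFGG} for weak coupling, namely that $E$ is of class $\mathrm{C}^2$ and that $E'$ vanishes only at the origin.

As in \cite{Pizzo,CFP,AFGG}, we add the photons one shell at a time, but our small parameter is not $g$. After a Weyl transformation, soft photons couple only to the \emph{fluctuation} of the velocity, and concavity bounds this fluctuation by the jump of $E'$. The iteration can therefore be started deep in the infrared, whatever happens at higher energies. In exchange we have to follow a cluster of eigenvalues of unknown size, which no symmetry protects (compare \cite{KM,HL}). The main point is that the energy and the velocity, compressed to this cluster, commute asymptotically. The improvement from smallness to power decay is reminiscent of the analysis of the $1/r^2$ Ising chain \cite{IN}, but no positivity is used here.

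Subsection \ref{ss:model} defines the model. Subsection \ref{ss:results} contains the results and says what remains open.

\subsection{The model}\label{ss:model}

We set the electron mass equal to $1$, which is a matter of scaling. Let $\cF$ be the symmetric Fock space over $\mathrm{L}^2(\R^3\times\mathbb{Z}_2)$, with vacuum $\Omega$, and write $\bk=(k,\lambda)$. We put
\[
H_f=d\Gamma(|k|),\quad P_f=d\Gamma(k),\quad \phi(y)=a^*(y)+a(y),\quad W(y)=e^{a^*(y)-a(y)}.
\]
Given $\Lambda>0$ and real polarization vectors $\epsilon^\lambda(k)$, the fields at the origin are
\[
A=\phi(h),\qquad B=\phi(-ik\wedge h),\qquad h(\bk)=(2\pi|k|)^{-1/2}\epsilon^\lambda(k)\mathbf{1}_{|k|\le\Lambda}.
\]
Let $S=(S_1,S_2,S_3)$ be the Pauli matrices and $x'=(x_1,x_2)$. We consider two cases.
\begin{itemize}
\item[(M)] \emph{The magnetic model.} Here $\cH_{\rm el}=\mathrm{L}^2(\R^2;\C^2)$,
\[
\pi=(p_1-ea_1(x'),\,p_2-ea_2(x'),\,0),\qquad U=V(x')-\tfrac e2S_3b(x'),
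\]
with real $a_j\in\mathrm{C}^1$, $b=\partial_1a_2-\partial_2a_1$ and real $V\in\mathrm{L}^1_{\rm loc}$. We assume throughout that the negative part $U_-$ is infinitesimally form bounded with respect to $\pi^2$, as it is if $b$ and $V_-$ are bounded.
\item[(F)] \emph{The free electron.} Here $\cH_{\rm el}=\C^2$ (or $\cH_{\rm el}=\C$ and $S=0$), $\pi=0$, $U=0$.
\end{itemize}
For $g\in\R$ and $\xi\in\R^3$ we define, on $\cH=\cH_{\rm el}\otimes\cF$,
\begin{equation}\label{eq:H}
H(\xi)=\tfrac12v(\xi)^2+U-\tfrac g2S\cdot B+H_f,\qquad v(\xi)=\pi+\xi-P_f-gA .
\end{equation}
Since $A^2$ and $B^2$ are bounded by a multiple of $H_f+1$, there is a constant $C$ such that, as quadratic forms,
\begin{equation}\label{eq:coercive}
H(\xi)+C\ \asymp\ (\pi+\xi-P_f)^2+U_++H_f+1,
\end{equation}
uniformly in $\xi$ and for bounded $g$. Thus \eqref{eq:H} is a closed form on a domain $\cD$ independent of $\xi$, and it defines a self-adjoint operator for every $g$. All operator inequalities below are meant for forms.

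For $P\in\R$ we write $H(P)=H(P\ez)$ and $E(P)=\inf\spec H(P)$. In case (M), $H(P)$ is the operator $H_g(P_3)$ of \cite{AFGG} conjugated by $e^{i(x_1P_{f,1}+x_2P_{f,2})}$. The bottom of the spectrum of $H(\xi)$ is $E(\xi_3)$ in case (M), by a gauge transformation, and $E(|\xi|)$ in case (F), by rotation invariance. The function $E$ is even, by reflection in the plane $x_3=0$. The function $E(P)-P^2/2$ is concave, being an infimum of affine functions. Hence the right and left derivatives exist everywhere, and $E'_+\le E'_-$.

In case (M) we put $H_{\rm el}=\frac12\pi^2+U$ and $e_0=\inf\spec H_{\rm el}$. The following hypothesis is used only in the statements on weak coupling.
\begin{itemize}
\item[$\mathbf{(H_0)}$] $e_0$ is an isolated eigenvalue of $H_{\rm el}$ of finite multiplicity.
\end{itemize}

\subsection{Results and comments}\label{ss:results}

We first describe the range of momenta. Let
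\[
\vartheta(P)=\sup_{s\neq0}\frac{E(P)-E(P+s)}{|s|},
\]
so that $|E'_\pm(P)|\le\vartheta(P)$. The condition $\vartheta(P)<1$ forbids Cherenkov radiation. By the familiar bound $E(P)\le E(P+s)+|s|$ it is equivalent to $|E'_\pm(P)|<1$, although we shall not use this. In case (M) we also need the ionization threshold
\[
\Sigma(P)=\lim_{R\to\infty}\inf\{(\psi,H(P)\psi):\ \psi\in\cD,\ \|\psi\|=1,\ \psi=0\text{ for }|x'|<R\}.
\]
It is infinite if $U(x')\to+\infty$. For $0<\nu_0<1$, let $\cI(\nu_0)$ be the set of $P$ such that $\vartheta(P)\le\nu_0$ and
\[
E(P)<\Sigma(P)\ \text{ in case (M)},\qquad P\ne0\ \text{ in case (F)}.
\]
We put $\cI=\bigcup_{\nu_0}\cI(\nu_0)$.

In the appendix we fix numbers $\varepsilon(\nu_0)>0$ which depend on $\nu_0$ \emph{and on nothing else}. We call $P$ \emph{admissible} if, for some $\nu_0<1$,
\begin{equation}\label{eq:adm}
P\in\cI(\nu_0)\quad\text{and}\quad G\,\big(E'_-(P)-E'_+(P)\big)\le\varepsilon(\nu_0),\qquad G:=|g|+g^2 .
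\end{equation}
Three facts follow from the definition and from concavity.
\begin{itemize}
\item Every point of $\cI$ at which $E$ is differentiable is admissible.
\item For any $g$, all but finitely many points of a bounded subset of $\cI(\nu_0)$ are admissible.
\item If $G\le\varepsilon(\nu_0)/2$, all of $\cI(\nu_0)$ is admissible, whatever $\Lambda$, $b$ and $V$ are.
\end{itemize}

The photon cloud attached to a velocity $u\in(-1,1)$ is described by
\begin{equation}\label{eq:f}
f_u=\frac{g\,u\,h_3}{|k|-uk_3},\qquad y_u=kf_u+gh .
\end{equation}
The function $f_u$ is not square integrable unless $gu=0$. As in \cite{AFGG,HS2}, we renormalize by substituting $a(\bk)+f_u(\bk)$ for $a(\bk)$:
\begin{align*}
\Hr(P,u)&=\tfrac12(v^u)^2+U-\tfrac g2S\cdot B+H_f+\phi(|k|f_u)+(f_u,|k|f_u),\\
v^u&=\pi+P\ez-P_f-\phi(y_u)-(f_u,kf_u+2gh).
\end{align*}
This is a closed form on $\cD$, because $|k|^{1/2}f_u\in\mathrm{L}^2$, and $\Hr(P,0)=H(P)$. With $W^\sigma=W(f_u\mathbf{1}_{|k|\ge\sigma})$, the usual bounds on field operators give
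\begin{equation}\label{eq:approx}
\pm\big((W^\sigma)^*H(P)W^\sigma-\Hr(P,u)\big)\le C\sigma^{1/2}\big(\Hr(P,u)+C\big).
\end{equation}
In particular $\inf\spec\Hr(P,u)=E(P)$.

Our first theorem concerns the regularity of the energy.

\begin{theorem}\label{thm:reg}
\begin{itemize}
\item[(i)] For any $g$ and any admissible $P$,
\[
E(P\pm t)=E(P)\pm tE'_\pm(P)+O(t^{4/3})\qquad(t\downarrow0).
\]
\item[(ii)] Let $g$ be arbitrary and $P\in\cI$. If $E'(P)$ exists and $E(P)$ is a simple eigenvalue of $\Hr(P,E'(P))$, then $E$ is of class $\mathrm{C}^2$ near $P$.
\item[(iii)] In case {\rm(M)}, assume $\mathbf{(H_0)}$ and let $0<p<1$. There is $g_0>0$ such that every $P\in[-p,p]$ is admissible when $|g|\le g_0$. If moreover $e_0$ is simple, then $E$ is of class $\mathrm{C}^2$ on $[-p,p]$ and $|E''-1|\le C|g|$ there.
\end{itemize}
\end{theorem}

The main result is the following.

\begin{theorem}\label{thm:main}
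Let $g\in\R$ and $\Lambda>0$ be arbitrary.
\begin{itemize}
\item[(i)] Let $g\neq0$, $P\in\R$ and $|u|<1$. If $\Hr(P,u)$ has a ground state, then $E'_+(P)\le u\le E'_-(P)$.
\item[(ii)] If $P$ is admissible, then both $\Hr(P,E'_+(P))$ and $\Hr(P,E'_-(P))$ have a ground state.
\end{itemize}
\end{theorem}

Combining the two theorems, and recalling that $E$ is even, we obtain:

\begin{corollary}\label{cor}
\begin{itemize}
\item[(i)] Let $g\ne0$, and let $E$ be differentiable at $P\in\cI$. Then $\Hr(P,u)$ has a ground state if and only if $u=E'(P)$. In particular, $H(P)$ has a ground state if and only if $E'(P)=0$.
\item[(ii)] In case {\rm(M)}, let $e_0$ be simple and isolated, and let $0<p<1$. For small $g\neq0$ and $|P|\le p$, $H(P)$ has a ground state if and only if $P=0$.
\end{itemize}
\end{corollary}

\begin{remark}[Comparison with \cite{AFGG}]
The dressing function of \cite{AFGG} is \eqref{eq:f} with $u$ replaced by $(E(P)-E(P-k_3))/k_3$. We take its numerical prefactor to be that of \eqref{eq:f}. In our representation it is further multiplied by $e^{i(k_1x_1+k_2x_2)}$.

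If $E'(P)$ exists and $P\in\cI$, Theorem \ref{thm:reg}(i) shows that this function differs from $f_{E'(P)}$ by $O(|k|^{-7/6}+|x'||k|^{-1/2})$, which is square integrable for each $x'$. The quotient of the two infrared cutoff Weyl operators therefore converges strongly to a unitary operator, and the two renormalized Hamiltonians are unitarily equivalent. So Corollary \ref{cor}(i) and Theorem \ref{thm:reg}(iii) give back the main theorem of \cite{AFGG}.
\end{remark}

\begin{remark}[Comparison with \cite{HS2}]
If $E\ge E(0)$, then $\vartheta(P)\le|P|$ (cf.\ \cite{LMS}). Indeed, $E(P+s)\ge E(0)\ge E(P)-P^2/2$ settles the range $|s|\ge|P|$, and concavity settles the rest. Under the hypothesis of \cite{HS2}, the set $\cI$ thus contains $\{0<|P|<1\}$, and ``almost every momentum'' is improved to ``all but finitely many values of $|P|$ in any compact subset of $(0,1)$''. Theorem \ref{thm:main} itself does not require the inequality $E\ge E(0)$.
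\end{remark}

We do not know whether Theorem \ref{thm:main}(ii) holds at \emph{every} point of $\cI$. The undecided points are corners of $E$ with a large jump at large coupling. There the soft photons are not weakly coupled, and our argument does not apply. Nor do we decide whether such corners occur. The free electron at $P=0$, for which see \cite{HS1}, is not covered by our existence proof.

Section \ref{s:main} deduces Theorem \ref{thm:main} from a proposition on the low-lying spectrum. That proposition and Theorem \ref{thm:reg} are proved in the appendix.

\section{Proof of Theorem \ref{thm:main}}\label{s:main}

Let $\sigma_n=2^{-n}\Lambda$. Deleting the photon modes $|k|<\sigma_n$ from $\cH$, $H(\xi)$ and $v(P\ez)$ gives a space $\cH_n$ and operators $H_n(\xi)$ and $v_n$. We set
\[
E_n(P)=\inf\spec H_n(P),\qquad K_n=H_n(P)-E_n(P).
\]
The bound \eqref{eq:coercive} holds uniformly in $n$, and $E_n$ has the symmetry and concavity properties of $E$. For normalized $\psi\in\cH_n$, the energy of $\psi\otimes\Omega\in\cH$ exceeds that of $\psi$ by a constant of order $\sigma_n^2$. Moreover, the projection of any $\psi\in\cD$ onto the vacuum of the deleted modes tends to $\psi$ in $\cD$. Together with concavity, this gives
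\begin{equation}\label{eq:En}
E\le E_n+C\sigma_n^2\ \text{ on }\R,\qquad E_n\to E\ \text{ locally uniformly}.
\end{equation}

We have $\cH_{n+1}=\cH_n\otimes\cF^s$, where $\cF^s$ is the Fock space of the shell $\sigma/2\le|k|<\sigma$ and $\sigma=\sigma_n$. A superscript $s$ refers to this shell. With $Q=P_f^s+gA^s$, we have $v_{n+1}=v_n-Q$ and
\begin{equation}\label{eq:step}
H_{n+1}=H_n-v_n\cdot Q+\tfrac12Q^2+H_f^s-\tfrac g2S\cdot B^s .
\end{equation}
Let $|u|\le\nu<1$, and restrict $f_u$, $y_u$ and $h$ to the shell. Put
\[
W_u=W(f_u),\qquad\Omega_u=W_u\Omega,\qquad\cE(u)=-(f_u,(|k|-uk_3)f_u).
\]
Then $W_u$ commutes with $B^s$, and
\begin{gather}
W_u^*QW_u=X:=P_f^s+Y,\qquad Y=\phi(y_u)+(f_u,kf_u+2gh),\notag\\
W_u^*(H_f^s-uQ_3)W_u=H_f^s-uP_{f,3}^s+\cE(u).\label{eq:vanhove}
\end{gather}
Consequently
\begin{equation}\label{eq:stepW}
\begin{split}
W_u^*H_{n+1}W_u={}&H_n+\cE(u)+H_f^s-uP_{f,3}^s\\
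&-(v_n-u\ez)\cdot X+\tfrac12X^2-\tfrac g2S\cdot B^s .
\end{split}
\end{equation}

Throughout, $C_\nu$ denotes constants that depend only on $\nu$. Constants $C$ may depend on the model, on a bound for $|g|$ and on the momenta considered, but not on $n$. By scaling, and since $H_f^s$ dominates $\sigma/2$ times the number of photons in the shell, we have for $|u|,|u'|\le\nu$
\begin{equation}\label{eq:shell}
\begin{gathered}
Y_j^2\le C_\nu G^2\sigma(H_f^s+\sigma),\qquad (B^s_j)^2\le C\sigma^3(H_f^s+\sigma),\\
\|\Omega_u-\Omega_{u'}\|\le C_\nu|g||u-u'|,\qquad|\cE(u)-\cE(u')|\le C_\nu g^2\sigma|u-u'| .
\end{gathered}
\end{equation}

The next statement is established in Subsection \ref{ss:vel}.

\begin{prop}\label{prop:key}
Let $P$ be admissible. There are an integer $N\ge1$ and, for large $n$, spectral projections $\Pi_n$ of $K_n$, of rank $N$ and with $\|K_n\Pi_n\|\le\sigma_n$, such that the following holds. Let $\sv_n$ be the compression of $v_{n,3}$ to $\Ran\Pi_n$, with eigenvalues $u_{n,1}\le\dots\le u_{n,N}$ and orthonormal eigenvectors $\varphi_{n,i}$.
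\begin{itemize}
\item[(a)] $u_{n,i}=u_i+O(\sigma_n^{1/4})$, where $E'_+(P)=u_1\le\dots\le u_N=E'_-(P)$.
\item[(b)] The isometry $J_n:\Ran\Pi_n\to\cH_{n+1}$ defined by $J_n\varphi_{n,i}=\varphi_{n,i}\otimes\Omega_{u_{n,i}}$ satisfies
\[
\|\Pi_{n+1}^\perp J_n\|+\|\sv_{n+1}\Pi_{n+1}J_n-\Pi_{n+1}J_n\sv_n\|\le C\sigma_n^{1/4}.
\]
\end{itemize}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}{\rm(ii)}]
Let $u$ be one of the $u_i$. We prove slightly more than is stated, namely
\begin{equation}\label{eq:mult}
\dim\ker\big(\Hr(P,u)-E(P)\big)\ge\#\{i:u_i=u\}.
\end{equation}
Let $p_n$ be the orthogonal projection onto the span of the $\varphi_{n,i}$ with $u_i=u$. For a unit vector $\Phi\in\Ran p_n$, Proposition \ref{prop:key} and \eqref{eq:shell} show that the three vectors
\[
J_n\Phi-\Phi\otimes\Omega_u,\qquad\Pi_{n+1}^\perp J_n\Phi,\qquad(\sv_{n+1}-u)\Pi_{n+1}J_n\Phi
\]
are $O(\sigma_n^{1/4})$. On $\Ran(\Pi_{n+1}-p_{n+1})$, the operator $|\sv_{n+1}-u|$ is bounded below uniformly for large $n$. Therefore
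\[
\|(1-p_{n+1})(\Phi\otimes\Omega_u)\|\le C\sigma_n^{1/4}.
\]

Starting from $\Phi_{n_0}\in\Ran p_{n_0}$, define
\[
\Phi_{n+1}=p_{n+1}(\Phi_n\otimes\Omega_u),\qquad\Psi_n=(W^{\sigma_n})^*(\Phi_n\otimes\Omega)\in\cH .
\]
Then $\|\Psi_{n+1}-\Psi_n\|\le C\sigma_n^{1/4}\|\Phi_{n_0}\|$. Hence $\Psi_n$ converges to some $\Psi$, and the linear map $\Phi_{n_0}\mapsto\Psi$ is injective if $n_0$ is large enough. By \eqref{eq:En}, \eqref{eq:approx} and $\|K_n\Pi_n\|\le\sigma_n$,
\[
(\Psi_n,(\Hr(P,u)-E(P))\Psi_n)\to0 .
\]
A closed nonnegative form is lower semicontinuous, so $\Psi$ belongs to the kernel in \eqref{eq:mult}.
\end{proof}

For the necessary condition we use a virial identity with a bounded operator. A formal identity of the same kind serves in \cite{Pizzo,HS2} to guess the function $f_u$.

\begin{proof}[Proof of Theorem \ref{thm:main}{\rm(i)}]
Let $\Psi$ be a normalized ground state of $\Hr(P,u)$, and let $z=(\Psi,v^u\Psi)-u\ez\in\R^3$. It suffices to show that $z=0$. Indeed, using $\Psi$ as a trial state then gives $E(P+t)\le E(P)+tu+t^2/2$ for all real $t$.

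Suppose that $z\ne0$. We have $z\cdot y_u=g\,h\cdot\hat z(k)$, where
\[
\hat z(k)=z+\frac{u\,(z\cdot k)}{|k|-uk_3}\,\ez,\qquad k\cdot\hat z(k)=\frac{|k|\,(z\cdot k)}{|k|-uk_3}.
\]
So $\hat z(k)$ is nonzero almost everywhere and lies in a fixed plane. Hence it is almost nowhere parallel to $k$. By homogeneity, the norm of $z\cdot y_u$ on the $n$-th shell is $c\sigma$ with $c>0$, where $\sigma=\sigma_n$. Let $\zeta\in\cF^s$ be the one-photon state obtained by normalizing this function, and let $O=|\zeta\rangle\langle\Omega|$ act on the factor $\cF^s$ of $\cH$.

Formula \eqref{eq:stepW} holds for $\Hr(P,u)$ if $H_n$ and $v_n$ are replaced by operators $H^o$ and $v^o=v^u+X$ that act on the other factor. Since $O$ and $O^*$ preserve $\cD$, the expectation in $\Psi$ of the form commutator $[\Hr(P,u),O]$ vanishes. Only the component $\Psi^{(3)}$ of $\Psi$ with at most three photons in the shell contributes, and $H^o$ drops out. Thus
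\[
\sum_j\big((v^o_j-u\delta_{j3})\Psi^{(3)},[X_j,O]\Psi^{(3)}\big)=\big(\Psi^{(3)},[H_f^s-uP^s_{f,3},O]\Psi^{(3)}\big)+O(\sigma^2).
\]
The commutators have norm $O(\sigma)$. As $n\to\infty$, both $\Psi^{(3)}$ and the component $\Psi^{(0)}$ with no photon in the shell tend to $\Psi$ in $\cD$, and $X$ is $O(\sigma)$ on these vectors. We may therefore replace $\Psi^{(3)}$ by $\Psi^{(0)}$, at a cost $o(\sigma)$. The commutator on the right then contributes zero, while $(\Omega,[X_j,O]\Omega)=(y_{u,j},\zeta)$. This yields $c\sigma=(z\cdot y_u,\zeta)=o(\sigma)$, a contradiction.
\end{proof}

\appendix

\section{Low-lying spectrum and regularity of the map $P\mapsto E(P)$}

We fix $\nu<1$ and put $\kappa=1-\nu$. Momenta range over a compact set, which does not contain $0$ in case (F). When a single step is considered we drop the index $n$, and a tilde marks objects at level $n+1$. The min-max values of an operator are denoted by $\lambda_1\le\lambda_2\le\cdots$.

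\subsection{Adding one shell}

For $t\in\R^3$ let
\[
K(t)=K-t\cdot v+\tfrac12t^2=H_n(P\ez-t)-E_n(P).
\]
We shall use two conditions on $(n,P)$. The second one involves parameters $|u|\le\nu$, $w\ge0$ and $0<r\le1$:
\begin{gather}
E_n(P+s)\ge E_n(P)-\nu|s|\quad\text{for all }s\in\R,\tag{C1}\label{C1}\\
K\pm r(v_3-u)\ge-wr.\tag{C2}\label{C2}
\end{gather}
Condition \eqref{C1} implies
\begin{equation}\label{eq:3d}
K(t)\ge-\nu|t|\quad(t\in\R^3),\qquad K+sv_j\ge-Cs^2\quad(s\in\R,\ j=1,2).
\end{equation}
In case (M) this is because the energy depends only on $\xi_3$. In case (F), the number $\big||P\ez-t|-|P|\big|$ is at most $|t|$, and at most $t^2/2|P|$ if $t\perp\ez$.

We now rewrite \eqref{eq:stepW} as
\begin{equation}\label{eq:LV}
W_u^*(H_{n+1}-E_n)W_u=\cE(u)+L+\cV,
\end{equation}
where, with $Z=v-u\ez-P_f^s$,
\[
L=K(P_f^s)+H_f^s,\qquad\cV=-\operatorname{Re}Z\cdot Y+\tfrac12Y^2-\tfrac g2S\cdot B^s .
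\]
Both $L$ and $Z$ commute with $H_f^s$. Let $\delta=\kappa/10$, $\chi=\mathbf{1}(H_f^s\le\delta)$ and $\bar\chi=1-\chi$.

\begin{lemma}\label{lm:shell}
Assume \eqref{C1} and \eqref{C2}. Then
\begin{equation}\label{eq:L}
L\ge\kappa H_f^s,\qquad L\ge\tfrac9{10}K\chi+\kappa\delta\bar\chi ,
\end{equation}
and $\pm\cV\le\eta(L+\sigma)$ whenever
\begin{equation}\label{eq:eta}
\eta\ge C_\nu Gw+CG(\sigma/r)^{1/2}.
\end{equation}
If in addition $0<\eta\le\kappa/100$, then
\begin{gather}
|E_{n+1}-E_n-\cE(u)|\le\eta\sigma,\label{eq:dE}\\
\lambda_j(K)\ge16\eta\sigma\ \Longrightarrow\ \frac{\lambda_j(\tilde K)}{\sigma/2}\ge\min\Big(\frac32\,\frac{\lambda_j(K)}{\sigma},\frac\kappa2\Big),\label{eq:minmax}\\
\|(\tilde K+3\eta\sigma)^{-1/2}\psi\|\le\tfrac{11}{10}\|(K+\eta\sigma)^{-1/2}\psi\|+C_\nu\|\psi\|\qquad(\psi\in\cH_{n+1}).\label{eq:dual}
\end{gather}
\end{lemma}

\begin{proof}
The first bound in \eqref{eq:L} follows from \eqref{eq:3d} and $|P_f^s|\le H_f^s$. For the second, use in addition
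\[
K(t)=\tfrac9{10}K+\tfrac1{10}K(10t)-\tfrac92t^2\ge\tfrac9{10}K-\nu|t|-\tfrac92t^2 .
\]

By \eqref{eq:shell}, the last two terms of $\cV$ are bounded by $CG\sigma(L+\sigma)$. By \eqref{eq:coercive}, $Z_j^2\le C(L+1)$. If $\sigma>\delta/2$, this and \eqref{eq:shell} give the bound on $\cV$. Let then $\sigma\le\delta/2$. Since $Y_j$ changes $H_f^s$ by at most $\sigma$,
\[
(Z_j\psi,Y_j\psi)=(Z_j\chi\psi,Y_j\chi\psi)+(Z_j\bar\chi\psi,Y_j\psi)+\big(Z_j\mathbf{1}(\tfrac\delta2<H_f^s\le\delta)\psi,Y_j\bar\chi\psi\big).
\]
Where $H_f^s>\delta/2$ we have $Z_j^2\le CL$. So the last two terms are at most $CG\sigma^{1/2}(\psi,(L+\sigma)\psi)$. The same bound holds for $(P^s_{f,j}\chi\psi,Y_j\chi\psi)$, because $(P_{f,j}^s)^2\chi\le\delta H_f^s$.

There remains the expectation of $(v_j-u\delta_{j3})Y_j$ in $\chi\psi$. We have
\[
K+s(v_3-u)\ge-w|s|-3s^2/r\qquad(s\in\R).
\]
For $|s|\le r$ this follows from \eqref{C2} by convexity, and for $|s|\ge r$ from \eqref{eq:3d}. As $Y_3$ acts on the other tensor factor, we may substitute $s=\mp Y_3/\tau$ and obtain
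\[
\pm(v_3-u)Y_3\le\tau K+w|Y_3|+\frac{3}{r\tau}Y_3^2 .
\]
Choose $\tau=G(\sigma/r)^{1/2}$, the case $g=0$ being trivial. By \eqref{eq:shell}, $|Y_3|\le C_\nu G(H_f^s+\sigma)$. Using \eqref{eq:L} we arrive at a relative bound of the form \eqref{eq:eta}. The components $j=1,2$ are treated in the same way, with $w=0$, thanks to \eqref{eq:3d}.

On the vacuum of the shell $L$ coincides with $K$, and on its complement $L\ge\kappa\sigma/2$. Hence $\inf\spec L=0$, which gives \eqref{eq:dE}, and therefore
\[
W_u^*\tilde KW_u\ge(1-\eta)L-2\eta\sigma .
\]
It follows that $\lambda_j(\tilde K)\ge(1-\eta)\min(\lambda_j(K),\kappa\sigma/2)-2\eta\sigma$, whence \eqref{eq:minmax}. It also follows that
\[
W_u^*(\tilde K+3\eta\sigma)W_u\ge\tfrac9{10}(1-\eta)(K+\eta\sigma)\chi+\tfrac12\kappa\delta\bar\chi .
\]
Taking inverses, and recalling that $W_u$ commutes with $K$, we get \eqref{eq:dual}.
\end{proof}

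\subsection{Existence of a spectral gap}\label{ss:gap}

In this subsection and the next, $P$ satisfies \eqref{eq:adm}, and
\[
\nu=\tfrac12(1+\nu_0),\qquad u=\tfrac12(E'_-(P)+E'_+(P)),\qquad w_0=\tfrac12(E'_-(P)-E'_+(P)).
\]
Note that $|u|+w_0\le\nu_0$.

\begin{lemma}\label{lm:cond}
Let $w_0<w<\nu-|u|$. There is $r\in(0,1]$ such that \eqref{C1} and \eqref{C2} hold, with these $u,w,r$, for all large $n$ and all momenta $\bar P$ in a fixed neighborhood of $P$.
\end{lemma}

\begin{proof}
For small $r$ we have $E(P\pm r)-E(P)\mp ru-r^2/2>-wr$. By \eqref{eq:En} this persists for $E_n$ and $\bar P$, and that is \eqref{C2}. By convexity, \eqref{C2} implies \eqref{C1} for $|s|\le r$. For $|s|\ge r$, \eqref{eq:En} gives
\[
E_n(\bar P+s)-E_n(\bar P)\ge-\nu_0|s|-o(1),
\]
uniformly in $s$, as $n\to\infty$ and $\bar P\to P$.
\end{proof}

The next lemma is of HVZ type, cf.\ \cite{Fr,LMS}. We give a proof by a compactness argument in the spirit of \cite{GLL}.

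\begin{lemma}\label{lm:HVZ}
For large $n$, $\inf\spec_{\rm ess}K_n\ge\kappa\sigma_n$.
\end{lemma}

\begin{proof}
Suppose that $\lambda<\kappa\sigma$ is in the essential spectrum. Let $\psi_l\rightharpoonup0$ be normalized, with $(K-\lambda)\psi_l\to0$. In this proof $\cD$ is the form domain of $K$, and constants may depend on $n$ and $\lambda$.

The number operator satisfies $\cN\le H_f/\sigma$. Let $\psi_l^M=\theta(\cN/M)\psi_l$, where $\theta$ is a smooth cutoff equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Then $\|\psi_l-\psi_l^M\|^2\le C/M$. The commutators of $\theta(\cN/M)$ with $A$ and $B$ are $O(1/M)$ relative to $(\cN+1)^{1/2}$. Hence
\[
\limsup_l\|(K-\lambda)\psi_l^M\|_{\cD^*}\le C/M .
\]

By \eqref{eq:3d}, the operator $\mathbb K=\int^\oplus_{|k|\ge\sigma}(K(k)+|k|)\,d\bk$ is bounded below by $\kappa\sigma$. By \eqref{eq:coercive}, on vectors with $O(M)$ photons, the map $\psi\mapsto a(\cdot)\psi$ and its adjoint have norm $O(M^{1/2})$ between the form domains of $K$ and $\mathbb K$. The pull-through formula
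\[
(K(k)+|k|-\lambda)a(\bk)\psi_l^M=a(\bk)(K-\lambda)\psi_l^M+g\big(h\cdot v-\tfrac i2S\cdot(k\wedge h)\big)\psi_l^M
\]
therefore holds in the dual of the form domain of $\mathbb K$. For large $l$ it gives
\[
a(\cdot)\psi_l^M=T(\cdot)\psi_l^M+O(M^{-1/2})\quad\text{in }\mathrm{L}^2(d\bk;\cH_n),
\]
where $T(\bk)=g(K(k)+|k|-\lambda)^{-1}\big(h\cdot v-\frac i2S\cdot(k\wedge h)\big)$.

The resolvent is norm continuous in $k$, and $h$ has compact support. So $T$ is within $M^{-1/2}$, in $\mathrm{L}^2(d\bk;\mathcal{B}(\cD,\cH_n))$, of a finite sum $\sum\zeta_i(\bk)T_i$ with compactly supported $\zeta_i$. If $q$ is the projection onto the span of the $\zeta_i$, then
\[
\|(1-\Gamma(q))\psi_l^M\|^2\le(\psi_l^M,d\Gamma(1-q)\psi_l^M)\le C/M .
\]
Thus, for large $l$, $\psi_l$ is within $CM^{-1/2}$ of $\cH_{\rm el}\otimes\cF_M$, where $\cF_M\subset D(H_f)$ is finite dimensional. In case (F) this contradicts $\psi_l\rightharpoonup0$.

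In case (M), the components of $\psi_l$ along $\cF_M$ are bounded in $\mathrm{H}^1_{\rm loc}$. By Rellich's theorem, and since $M$ is arbitrary, $\mathbf{1}_{|x'|\le R}\psi_l\to0$ for every $R$. The IMS localization formula and the comparison preceding \eqref{eq:En} then give $E_n(P)+\lambda\ge\Sigma(P)-C\sigma_n^2$, now with $C$ independent of $n$. This is impossible for large $n$, since $E(P)<\Sigma(P)$.
\end{proof}

We now fix the parameters. The number $\eta\in(0,\kappa/100]$ will be taken small in terms of $\nu$ alone. We then choose $\varepsilon(\nu_0)$ so small that \eqref{eq:adm} implies $C_\nu Gw_0<\eta/2$, where $C_\nu\ge1$ is the constant in \eqref{eq:eta}. Finally we pick $w$ as in Lemma \ref{lm:cond}, with $C_\nu Gw\le\eta/2$. In this way
\begin{equation}\label{eq:Gw}
Gw\le\eta,
\end{equation}
and Lemma \ref{lm:shell} applies with this $\eta$, for all large $n$ and all momenta near $P$.

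\begin{lemma}\label{lm:gap}
There is $N\ge1$ such that, for all large $n$,
\[
\lambda_N(K_n)<16\eta\sigma_n,\qquad\lambda_{N+1}(K_n)\ge\kappa\sigma_n/2 .
\]
\end{lemma}

\begin{proof}
Fix a large $n_0$. Let $N$ be the largest $j$ such that $\lambda_j(K_n)<16\eta\sigma_n$ for all $n\ge n_0$. It exists, because $\lambda_1=0$ and by Lemma \ref{lm:HVZ}. For some $n\ge n_0$ we have $\lambda_{N+1}(K_n)\ge16\eta\sigma_n$. From then on, by \eqref{eq:minmax}, the ratio $\lambda_{N+1}(K_n)/\sigma_n$ grows geometrically until it reaches $\kappa/2$, and it never falls below $\kappa/2$ afterwards.
\end{proof}

Let $\Pi_n$ be the spectral projection associated with these $N$ eigenvalues, and let $\sh_n$ be the restriction of $K_n$ to its range. For large $n$, \eqref{C2} gives
\begin{equation}\label{eq:vb}
\|\sv_n-u\|\le w+o(1),\qquad\pm(v_{n,3}-u)\le w(1+K_n/\sigma_n).
\end{equation}
In particular $\|\sv_n-u\|\le2w$ and $\|\sv_n\|\le\nu$. For $j=1,2$, \eqref{eq:3d} with $s=\pm\sigma^{1/2}$ gives $\pm v_j\le C\sigma^{-1/2}(K+\sigma)$. Therefore
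\begin{equation}\label{eq:transv}
\|(K+\eta\sigma)^{-1/2}v_j\Pi\|\le C,\qquad\|\Pi v_j\Pi\|\le C\sigma^{1/2}\qquad(j=1,2).
\end{equation}

\subsection{Convergence of the velocities}\label{ss:vel}

We follow the two quantities
\[
\alpha_n=\sigma_n^{1/2}\|K_n^{-1/2}\Pi_n^\perp v_{n,3}\Pi_n\|_2,\qquad\beta_n=\sigma_n^{-1}\|[\sh_n,\sv_n]\|_2 ,
\]
where $\|\cdot\|_2$ is the Hilbert--Schmidt norm. This choice of norm keeps the constants $C_\nu$ independent of $N$. The constants $C$ may now depend on $N$, $\eta$ and $w$. The next lemma says that $\alpha_n$ contracts forward in $n$, and that $\beta_n$ contracts backward.

\begin{lemma}\label{lm:rec}
If $\eta$ is small enough in terms of $\nu$, then for large $n$
\begin{align}
\alpha_{n+1}&\le0.79\,\alpha_n+0.01\,\beta_n+C\sigma_n^{1/2},\label{eq:rec1}\\
\beta_n&\le0.51\,\beta_{n+1}+0.01\,\alpha_n+C\sigma_n^{1/2}.\label{eq:rec2}
\end{align}
Moreover, the left-hand side in Proposition \ref{prop:key}{\rm(b)} is at most $C(\alpha_n+\beta_n+\sigma_n^{1/2})$.
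\end{lemma}

\begin{proof}
In this proof $u_i$ and $\varphi_i$ stand for $u_{n,i}$ and $\varphi_{n,i}$. We write $J^\parallel=\tilde\Pi J$ and $J^\perp=\tilde\Pi^\perp J$, and we use the norm $\|T\|_*=\sigma^{1/2}\|(\tilde K+\sigma)^{-1/2}T\|_2\le\|T\|_2$.

\emph{Step 1: the energy.} Let $\sm=\sh+\cE(\sv)-(E_{n+1}-E_n)$. By \eqref{eq:shell}, \eqref{eq:dE} and \eqref{eq:Gw},
\begin{equation}\label{eq:m}
\|\sm-\sh\|+\|\sh\|\le C_\nu\eta\sigma,\qquad[\sm,\sv]=[\sh,\sv].
\end{equation}
We have $(H_f^s-u_iQ_3)\Omega_{u_i}=\cE(u_i)\Omega_{u_i}$ by \eqref{eq:vanhove}, and $(v_3-u_i)\varphi_i=\Pi^\perp v_3\varphi_i$. So \eqref{eq:step} gives
\begin{equation}\label{eq:KJ}
\tilde KJ=J\sm+R,\qquad R=R_1+R_2+R_3,
\end{equation}
where, with $\sh_{li}=(\varphi_l,\sh\varphi_i)$,
\begin{align*}
R_1\varphi_i&=\textstyle\sum_l\sh_{li}\,\varphi_l\otimes(\Omega_{u_i}-\Omega_{u_l}),\\
R_2\varphi_i&=-\Pi^\perp v_3\varphi_i\otimes Q_3\Omega_{u_i},\\
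R_3\varphi_i&=\big(-v_1Q_1-v_2Q_2+\tfrac12Q^2-\tfrac g2S\cdot B^s\big)\varphi_i\otimes\Omega_{u_i}.
\end{align*}
By \eqref{eq:shell},
\[
\|R_1\|_2^2\le C_\nu g^2\sum_{i,l}|\sh_{li}|^2|u_i-u_l|^2=C_\nu g^2\sigma^2\beta^2 .
\]
Next, $\|Q_j\Omega_{u_i}\|\le C_\nu G\sigma$, while $Q^2\Omega_{u_i}$ and $B^s\Omega_{u_i}$ are $O(\sigma^2)$. Using \eqref{eq:dual} and \eqref{eq:transv}, we get $\|R_2\|_*\le C_\nu G\sigma\alpha+C\sigma^{3/2}$ and $\|R_3\|_*\le C\sigma^{3/2}$. Altogether,
\[
\|R\|_*\le\sigma\rho,\qquad\rho:=C_\nu G(\alpha+\beta)+C\sigma^{1/2}.
\]
The essential point is that, by \eqref{eq:Gw},
\begin{equation}\label{eq:wrho}
w\rho\le C_\nu\eta(\alpha+\beta)+C\sigma^{1/2}.
\end{equation}

Project \eqref{eq:KJ} with $\tilde\Pi^\perp$ and apply it to an eigenbasis of $\sm$. On $\Ran\tilde\Pi^\perp$ we have $\tilde K\ge\kappa\sigma/4$, and $\|\sm\|\le\kappa\sigma/8$ for small $\eta$. This gives the first of the following bounds, and projecting with $\tilde\Pi$ gives the second:
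\begin{equation}\label{eq:Jperp}
\sigma^{-1/2}\|(\tilde K+\sigma)^{1/2}J^\perp\|_2\le C_\nu\rho,\qquad\|F_1\|_2\le2\sigma\rho,\quad F_1:=\tilde\sh J^\parallel-J^\parallel\sm .
\end{equation}

We also need a bound in operator norm. Note that $J\sh+R_1=(K\otimes1)J$, that $J^*R_2=0$, and that $J^*R_3=O(\sigma^{3/2})$ by \eqref{eq:transv}. Hence \eqref{eq:m} gives $J^*\tilde KJ\le C_\nu\eta\sigma$ for large $n$, and so $\|J^\perp\|^2\le C_\nu\eta$. Therefore $J^\parallel$ is a bijection from $\Ran\Pi$ onto $\Ran\tilde\Pi$, with
\begin{equation}\label{eq:Jinv}
\|J^\parallel\|\le1,\qquad\|(J^\parallel)^{-1}\|\le1+C_\nu\eta .
\end{equation}

\emph{Step 2: the velocity.} Since $\tilde v_3=v_3-Q_3$, we have $\tilde v_3J=J\sv+T_1$, where
\[
T_1\varphi_i=\Pi^\perp v_3\varphi_i\otimes\Omega_{u_i}-\varphi_i\otimes Q_3\Omega_{u_i}.
\]
Equivalently,
\begin{equation}\label{eq:vJ}
\tilde v_3J^\parallel-J^\parallel\sv=T_1+T_2,\qquad T_2=J^\perp(\sv-u)-(\tilde v_3-u)J^\perp .
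\end{equation}
By \eqref{eq:dual} for $T_1$, and by \eqref{eq:vb} and \eqref{eq:Jperp} for $T_2$,
\[
\sigma^{1/2}\|(\tilde K+3\eta\sigma)^{-1/2}T_1\|_2\le\tfrac{11}{10}\alpha+C\sigma^{1/2},\qquad\|T_2\|_*\le C_\nu w\rho .
\]
Apply $(\sigma/2)^{1/2}\tilde K^{-1/2}\tilde\Pi^\perp$ to \eqref{eq:vJ}. On $\Ran\tilde\Pi^\perp$ we have $\tilde K+3\eta\sigma\le(1+C_\nu\eta)\tilde K$ and $\tilde K+\sigma\le C_\nu\tilde K$. With \eqref{eq:wrho} and \eqref{eq:Jinv} we obtain
\[
\tilde\alpha\le\frac{11}{10\sqrt2}\,\alpha+C_\nu\eta(\alpha+\beta)+C\sigma^{1/2}.
\]
Since $11/(10\sqrt2)<0.78$, this proves \eqref{eq:rec1}. Applying $\tilde\Pi$ to \eqref{eq:vJ} instead, we find
\begin{equation}\label{eq:F2}
\|F_2\|_2\le C_\nu(\alpha+\eta\beta)+C\sigma^{1/2},\qquad F_2:=\tilde\sv J^\parallel-J^\parallel\sv .
\end{equation}
Together with \eqref{eq:Jperp}, this is the last assertion of the lemma.

\emph{Step 3: the commutator.} By the definitions of $F_1$ and $F_2$, and since $[\sm,\sv]=[\sh,\sv]$,
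\[
[\tilde\sh,\tilde\sv]J^\parallel-J^\parallel[\sh,\sv]=\tilde\sh F_2-F_2\sm+F_1(\sv-u)-(\tilde\sv-u)F_1 .
\]
By \eqref{eq:m}, \eqref{eq:wrho}, \eqref{eq:Jperp} and \eqref{eq:F2}, the Hilbert--Schmidt norm of the right-hand side is at most $C_\nu\eta\sigma(\alpha+\beta)+C\sigma^{3/2}$. In view of \eqref{eq:Jinv},
\[
\beta\le(1+C_\nu\eta)\tfrac12\tilde\beta+C_\nu\eta(\alpha+\beta)+C\sigma^{1/2},
\]
which gives \eqref{eq:rec2}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key} and of Theorem \ref{thm:reg}{\rm(i)}]
By Lemma \ref{lm:gap} the sequence $\beta_n$ is bounded, and by \eqref{eq:rec1} so is $\alpha_n$. For $M\ge1$ let
\[
\omega_n=\min(2^{n/4},M),\qquad\mu_M=\sup_{n\ge n_0}\omega_n\max(\alpha_n,\beta_n)<\infty .
\]
We have $\omega_n\le\omega_{n+1}\le2^{1/4}\omega_n$ and $0.8\cdot2^{1/4}<0.96$. So Lemma \ref{lm:rec} gives $\mu_M\le0.96\,\mu_M+C$, with $C$ independent of $M$. Letting $M\to\infty$, we conclude that
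\begin{equation}\label{eq:decay}
\alpha_n+\beta_n\le C\sigma_n^{1/4}.
\end{equation}
This proves (b).

By (b), the unitary factor in the polar decomposition of $\Pi_{n+1}J_n$ intertwines $\sv_n$ and $\sv_{n+1}$ up to $O(\sigma_n^{1/4})$. Hence $|u_{n+1,i}-u_{n,i}|\le C\sigma_n^{1/4}$, and the limits $u_i$ exist, with the stated rate. The first bound in \eqref{eq:vb} holds for $w$ arbitrarily close to $w_0$. Therefore
\begin{equation}\label{eq:range}
E'_+(P)\le u_1\le u_N\le E'_-(P).
\end{equation}

It remains to identify $u_1$ and $u_N$, and to prove the expansion. We treat $u_1$; for $u_N$ one changes the sign of $t$. Let
\[
\Delta_n(t)=\inf\spec\big(K_n+t(v_{n,3}-u_1)\big)=E_n(P+t)-E_n(P)-tu_1-t^2/2 ,
\]
and let $\Delta=\lim\Delta_n$, a concave function with $\Delta(0)=0$. Apply \eqref{eq:dE} at $P$ and at $P+t$, and sum over the shells. The terms $\cE(u)$ cancel, so that
\begin{equation}\label{eq:Delta}
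|\Delta(t)-\Delta_n(t)|\le4\eta\sigma_n
\end{equation}
for small $t$ and $n\ge n_0$.

Let $t_n=\gamma\sigma_n^{3/4}$. We claim that, if $\gamma>0$ is small, then $\Delta(t_n)\ge-10\eta\sigma_n$ for all $n\ge n_0$. For $n=n_0$ this holds by continuity. Assume it for some $n$, so that $\Delta_n(t_n)\ge-14\eta\sigma$. Consider $\Xi=K+t_{n+1}(v_3-u_1)$. Since $t_{n+1}=2^{-3/4}t_n$,
\[
\Xi\ge(1-2^{-3/4})K-14\eta\sigma .
\]
Hence $\Xi\ge K/10$ on $\Ran\Pi^\perp$. On $\Ran\Pi$ we have $\Xi\ge t_{n+1}(\sv-u_1)\ge-C\gamma\sigma$. By \eqref{eq:decay}, the cross term is bounded by
\[
2t_{n+1}\sigma^{-1/2}\alpha\,\|K^{1/2}\Pi^\perp\psi\|\,\|\psi\|\le\tfrac1{10}\|K^{1/2}\Pi^\perp\psi\|^2+C\gamma^2\sigma\|\psi\|^2 .
\]
So $\Delta_n(t_{n+1})\ge-\eta\sigma_n$ if $\gamma$ is small, independently of $n$. By \eqref{eq:Delta}, $\Delta(t_{n+1})\ge-5\eta\sigma_n=-10\eta\sigma_{n+1}$, which proves the claim.

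By concavity, $\Delta(t)\ge-Ct^{4/3}$ for small $t>0$. Thus $E'_+(P)\ge u_1$, and \eqref{eq:range} gives equality. Concavity then also gives $\Delta(t)\le0$ for $t>0$, and the expansion follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:reg}(ii) and (iii)}

We use analytic perturbation theory for forms \cite[Ch.~VII, \S4]{Kato} in the following shape. Let $L\ge0$ satisfy $\lambda_1(L)=0$ and $\lambda_2(L)\ge x\sigma$, with $0<x\le1$. There is $c=c(x)>0$ with the following property. If
\[
\|(L+\sigma)^{-1/2}\mathcal W(L+\sigma)^{-1/2}\|\le2c,
\]
then $L+\mathcal W$ has exactly one eigenvalue in the disc $|\mu|<x\sigma/2$, and this eigenvalue is holomorphic in $\mathcal W$. If $\mathcal W$ is symmetric, it is the bottom of the spectrum and lies at distance at least $x\sigma/2$ from the rest.

\begin{lemma}\label{lm:C2}
Let $0<x\le\kappa/2$. There is $C_1$ such that the following holds. Let $M\ge2$, $r_n=(\sigma_n/M)^{1/2}$ and $r_{n_0}\le1$. Suppose that, on an interval $I$, condition \eqref{C1} holds for all $n\ge n_0$, and that
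\[
\lambda_2(K_{n_0})\ge x\sigma_{n_0},\qquad|E''_{n_0}|\le M/2 .
\]
Suppose also that
\[
\Theta:=C_1G\big((M\sigma_{n_0})^{1/4}+(M\sigma_{n_0})^{1/2}\big)\le\tfrac12 .
\]
Then $E$ is of class $\mathrm{C}^2$ at the points of $I$ whose distance to the endpoints exceeds $4r_{n_0}$, and $|E''-E''_{n_0}|\le\Theta M$ there.
\end{lemma}

\begin{proof}
Let $I_{n_0}=I$, and obtain $I_{n+1}$ from $I_n$ by removing a length $r_n$ at each end. Note that $\sum_{n\ge n_0}r_n<4r_{n_0}$. We show by induction that $\lambda_2(K_n)\ge x\sigma_n$ and $|E_n''|\le M$ on $I_n$.

Let $P\in I_{n+1}$, $u=E_n'(P)$ and $r=r_n$. Then $|u|\le\nu$ by \eqref{C1}, and
\[
E_n(P\pm r)-E_n(P)\mp ru-r^2/2\ge-Mr^2=-\sigma .
\]
This is \eqref{C2} with $w=\sigma/r=(M\sigma)^{1/2}\ge r$. By Lemma \ref{lm:shell} and \eqref{eq:shell}, for complex $|z|\le r$,
\[
\|(L+\sigma)^{-1/2}(\cV-zY_3)(L+\sigma)^{-1/2}\|\le\eta_n:=CG(w+w^{1/2}).
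\]
If $C_1$ is large, then $\eta_n\le\min(x/50,c)$, and \eqref{eq:minmax} gives the gap at level $n+1$.

For real $t$ we have
\[
L+tZ_3=K(P_f^s-t\ez)+H_f^s-tu-t^2/2 .
\]
By \eqref{C1} at $P\pm r$, it follows that $L\pm rZ_3\ge-\sigma$. Hence, for $|z|\le cr$ and $|\zeta|\le c/\eta_n$, the operator
\[
L+zZ_3+\zeta(\cV-zY_3)
\]
has a holomorphic eigenvalue $\mu(z,\zeta)$, with $|\mu|<x\sigma/2$. The Schwarz lemma in $\zeta$ gives $|\mu(z,1)-\mu(z,0)|\le C\eta_n\sigma$.

For real $z$, restriction to the vacuum of the shell and \eqref{eq:LV} show respectively that
\begin{align*}
\mu(z,0)&=E_n(P+z)-E_n(P)-zu-z^2/2,\\
\mu(z,1)&=E_{n+1}(P+z)-E_n(P)-zu-z^2/2-\cE(u).
\end{align*}
Cauchy's estimate in $z$ now yields
\[
|E_{n+1}''(P)-E_n''(P)|\le C\eta_n\sigma/r^2=C\eta_nM .
\]
If $C_1$ is large, these bounds sum to at most $\Theta M\le M/2$. This closes the induction and shows that $E_n''$ converges uniformly.
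\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reg}{\rm(ii)}]
All the $u_i$ equal $u=E'(P)$, so $N=1$ by \eqref{eq:mult}. Since $w_0=0$, \eqref{eq:vb} holds for any small $w>0$ once $n$ is large. Apply the perturbation statement to $K_n+z(v_{n,3}-u)$ for $|z|\le c\sigma_n/w$. On the interval $I$ with center $P$ and half-length $c\sigma_n/2w$ we obtain
\[
\lambda_2(K_n)\ge\kappa\sigma_n/4,\qquad|E_n''|\le1+Cw^2/\sigma_n ,
\]
with $C$ independent of $w$. Take $M=w/\sigma_n$, so that $M\sigma_n=w$ and $r_n=\sigma_nw^{-1/2}$. Choose first $w$ small and then $n_0=n$ large. Then all the hypotheses of Lemma \ref{lm:C2} hold, \eqref{C1} being supplied by Lemma \ref{lm:cond}, and $4r_n<c\sigma_n/2w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reg}{\rm(iii)}]
Let $p<p_1<\nu<1$. Let $H^0$ denote the Hamiltonian at $g=0$, with or without infrared cutoff. Then $\pm(H-H^0)\le C|g|(H^0+C)$, uniformly in $n$ and in the momentum. Moreover
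\[
H^0(P)\ge e_0+\ell(P),\qquad\ell(P)=\inf_t\big(\tfrac12(P-t)^2+|t|\big).
\]
The function $\ell$ is convex and grows linearly. For $|P|\le1$ it equals $P^2/2$, and then the lower bound is attained on the vacuum. Consequently, for $|P|\le p_1$,
\[
E_n(P+s)-E_n(P)\ge-p_1|s|-C|g|(1+|s|).
\]
For small $g$ this gives \eqref{C1} when $|s|\ge|g|^{1/2}$, and concavity gives it for smaller $s$. In particular $\vartheta(P)\le\nu$.

Let $e_1=\inf(\spec H_{\rm el}\setminus\{e_0\})$. The eigenprojection of $e_0$ has finite rank, so its product with $\mathbf{1}_{|x'|\ge R}$ tends to zero in norm as $R\to\infty$. Hence
\[
\Sigma(P)\ge e_1+\ell(P)-C|g|>E(P)
\]
for small $g$. Thus $[-p_1,p_1]\subset\cI(\nu)$, and these points are admissible as soon as $G\le\varepsilon(\nu)/2$.

Suppose now that $e_0$ is simple. There is no interaction on $\cH_0$, because $\sigma_0=\Lambda$. So, on $I=[-p_1,p_1]$,
\[
E_0(P)=e_0+P^2/2,\qquad\lambda_2(K_0)\ge\min(e_1-e_0,(1-p_1)\Lambda).
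\]
Fix $M\ge2$ such that $4(\Lambda/M)^{1/2}<p_1-p$. For small $g$, Lemma \ref{lm:C2} applies with $n_0=0$ and $\Theta\le C|g|$. This gives the remaining assertions.
\end{proof}

\end{document}
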